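\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A closed formula for quadratic Wasserstein transport\\ between elliptical distributions in high dimension}
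\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared Wasserstein distance between two elliptical distributions equals the Bures--Wasserstein cost of their means and covariances plus a term $\Gamma$ caused by their different radial laws. This term was known explicitly only for isotropic Bures matrices. We determine it in high dimension, with vanishing relative error. The answer is a one-dimensional integral that depends only on the spectrum of the Bures matrix and on the two kurtosis parameters. Under a concentration and separation condition on the radii, it is an asymptotic lower bound for $\Gamma$, uniformly over all pairs of covariance matrices. It is uniformly asymptotically exact if and only if the squared radii are asymptotically normal. This applies to Gaussian, Student-$t$, Pearson type II and exponential power laws. For a Gaussian and a Student-$t$ law, the relative error tends to zero with growing degrees of freedom, uniformly in the dimension as well. For arbitrary radial laws we prove non-asymptotic estimates. They show that the price of radial transport passes from the harmonic mean of the eigenvalues for thin shells to the arithmetic mean for wide shells.
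\end{abstract}

\section{Introduction}

The quadratic Wasserstein distance between laws $P_0,P_1$ on $\R^d$ with finite second moments is given by
\[
W_2^2(P_0,P_1)=\inf\{\E|X-Y|^2:\ X\sim P_0,\ Y\sim P_1\}.
\]
For Gaussian laws with means $m_i$ and covariances $\Sigma_i$, it equals $|m_0-m_1|^2+d_{\BW}^2(\Sigma_0,\Sigma_1)$, where
\[
d_{\BW}^2(\Sigma_0,\Sigma_1)=\tr\Sigma_0+\tr\Sigma_1-2\tr K,\qquad K=(\Sigma_0^{1/2}\Sigma_1\Sigma_0^{1/2})^{1/2};
\]
see \cite{DL,OP}. We call $K$ the \emph{Bures matrix} and denote its eigenvalues by $\lambda_1\ge\dots\ge\lambda_d$.

Now let $P_i$ be elliptical, that is, the law of $m_i+R_i\Sigma_i^{1/2}U$. Here $\Sigma_i$ is positive definite, $U$ is uniform on the unit sphere, and $R_i\ge0$ is independent of $U$ with $\E R_i^2=d$. The law $\nu_i$ of $R_i$ is the \emph{generator}. Write
\begin{equation}\label{eq:decomp}
W_2^2(P_0,P_1)=|m_0-m_1|^2+d_{\BW}^2(\Sigma_0,\Sigma_1)+\Gamma .
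\end{equation}
Gelbrich \cite{Gel} proved that $\Gamma\ge0$, with equality if $\nu_0=\nu_1$. For different generators, Wong \cite[Section 8, Question 2]{SM} noted that no closed formula is available. He gave the bound $\Gamma\le(\tr K/d)\,\delta_R^2$, where $\delta_R=W_2(\nu_0,\nu_1)$, and asked for a version of Gelbrich's bound that involves the generators.

The closest work is that of Ansari and R\"uschendorf \cite{AR}, who call $\Gamma$ the \emph{generator effect}. They express it as a transport problem between the radii in the eigenspaces of $K$, solve this problem when $K$ is a multiple of the identity, and give computable bounds in general. Their bounds are close in their heavy-tailed examples. In their light-tailed examples in dimension $10^6$, the upper bound exceeds the lower one by factors between about $1.8$ and $7\cdot10^4$. In this paper we identify the value of $\Gamma$ to leading order.

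\subsubsection*{A closed formula}

The \emph{kurtosis parameter} of $P_i$ (see \cite{Mui}) is
\[
\kappa_i=\frac{\E R_i^4}{d(d+2)}-1 .
\]
Put $z(s)=\frac12\sum_{j=1}^d\lambda_j/(\lambda_j-\mathrm is)$ for $s>0$, and define
\begin{equation}\label{eq:F}
F(K)=\Phi(K)+\frac{(\kappa_0-\kappa_1)^2}{16}\tr K,\qquad
\Phi(K)=-\frac1\pi\int_0^\infty\log\cos\Big(\arg\frac{1+\kappa_0z(s)}{1+\kappa_1z(s)}\Big)\dd s .
\end{equation}
Our main result, Theorem \ref{thm:main}, is a fourth-moment counterpart of both parts of Gelbrich's theorem. Suppose that $|\kappa_0-\kappa_1|$ tends to zero, but not faster than $1/d$, and that the $R_i^2/d$ concentrate at the scale $|\kappa_0-\kappa_1|^{1/2}$. Then $\Gamma\ge(1-o(1))F(K)$. If the $R_i^2$ are also asymptotically normal, then
\begin{equation}\label{eq:headline}
W_2^2(P_0,P_1)=|m_0-m_1|^2+d_{\BW}^2(\Sigma_0,\Sigma_1)+(1+o(1))\,F(K).
\end{equation}
Both statements are \emph{uniform over all $\Sigma_0$ and $\Sigma_1$}. Nothing is assumed about condition number, effective rank or a limiting spectrum. Conversely, the uniform validity of \eqref{eq:headline} forces asymptotic normality.

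\subsubsection*{Arbitrary generators}

Theorem \ref{thm:model} holds for all generators and all $d$. It compares $\Gamma$ with the cost between two laws that differ from a Gaussian law along a single direction. Theorem \ref{thm:means} treats the two extreme scales. For well-conditioned $K$, these results give the following picture, provided $\delta_R$ is comparable to the width of the radial laws:
\[
\Gamma\sim\frac{d}{\tr K^{-1}}\,\delta_R^2\ \ (\text{width}\ll1),\qquad
\Gamma\sim F(K)\ \ (\text{width}\asymp1,\ \text{normal limits}),\qquad
\Gamma\sim\frac{\tr K}{d}\,\delta_R^2\ \ (\text{width}\gg1).
\]
The Gaussian generator has width of order one, so it lies exactly at the transition. Table \ref{tab} shows some consequences.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Generators & $K$ & Bounds of \cite{AR} at $d=10^6$ & Leading term of $\Gamma$ & Its value at $d=10^6$\\
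\midrule
Gaussian--Sphere & $K_5$ & $[169\,315,\ 301\,317]$ & $c_5\,d$ & $2.61\cdot10^5$\\
Gaussian--Sphere & $K_{\rm ar}$ & $[166\,397,\ 328\,484]$ & $c_{\rm ar}\,d$ & $2.60\cdot10^5$\\
Gaussian--Sphere & $K_{\rm pow}$ & $[2.67,\ 4.77]$ & $\frac3{4\pi}\log d$ & $3.30$\\
Sphere--Ball & $K_5$ & $[0.166,\ 0.625]$ & $30/67$ & $0.448$\\
Sphere--Ball & $K_{\rm ar}$ & $[1.4\cdot10^{-5},\ 0.964]$ & $2/\log d$ & $0.145$\\
\bottomrule
\end{tabular}
\caption{The generator effect as $d\to\infty$. The spectra and constants are defined in Section \ref{sec:ex}.}\label{tab}
\end{table}

\subsubsection*{Method and related work}

We cut the spectrum at an index that is a small multiple of $|\kappa_0-\kappa_1|^{-1}$. On the leading coordinates, both laws are small perturbations of a Gaussian law, and we linearize the transport problem with an error that is uniform in the weights. On the remaining coordinates the problem is nonlinear, but the radii of large blocks satisfy a central limit theorem. A pigeonhole argument finds a cut at which the two costs almost add up.

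Block radii, the lifting of their couplings and the decomposition of $K$ into nested projections are taken from \cite{AR}. Radial transport goes back to \cite{CRT}. The comparison of $W_2$ with a negative Sobolev norm is classical; see Peyre \cite{Pey}, and Davie \cite{Dav} for polynomial perturbations of a Gaussian law in fixed dimension. Upper bounds for the Gaussian approximation of marginals of spherical laws are due to Diaconis and Freedman \cite{DF}, whose density estimate we adapt, and to Chatterjee and Meckes \cite{CM}. Kazukawa and Shioya \cite[Lemma 4.1]{KS} bound the $W_2$ distance between a Gaussian law and an ellipsoid from above.

\subsubsection*{Organization of the paper}

Section \ref{sec:frame} sets up the weighted transport problem and interprets $\Phi$. The main results are stated in Section \ref{sec:main} and applied in Section \ref{sec:ex}. Appendix \ref{app:aux} contains standard tools, and Appendix \ref{app:proofs} contains the proofs.

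\section{Mathematical framework}\label{sec:frame}

We write $\|\cdot\|_p$ for $L^p$ norms, $\|\cdot\|_{\rm F}$ for the Frobenius norm, $\one=(1,\dots,1)^\top$, and $G$ for a standard Gaussian vector. Positive constants $C,c$ may change from line to line. They are absolute unless stated otherwise. The arithmetic and harmonic means of the eigenvalues are
\[
A=\tr K/d,\qquad H=d/\tr K^{-1}.
\]

\subsection{Weighted transport}

For positive semidefinite $K$ let $|x|_K^2=x^\top Kx$. Let $W_K^2(X,Y)$ be the infimum of $\E|X-Y|_K^2$ over all couplings of the laws of $X$ and $Y$. By \cite[Proposition 2.3]{AR}, the generator effect in \eqref{eq:decomp} is
\[
\Gamma=\Gamma(K):=W_K^2(X_0,X_1),\qquad X_i=R_iU .
\]
We use this as a definition for singular $K$. By rotation invariance, we always take $K=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$.

The following facts are immediate from the definition and the gluing of couplings. The quantity $W_K$ satisfies the triangle inequality. Its square is monotone, homogeneous and superadditive in $K$, and $W_{K+\eps I}\to W_K$ as $\eps\downarrow0$. If $K$ is supported on a set of coordinates, then $W_K$ is the distance between the corresponding marginals. If $K'$ and $K''$ are supported on complementary sets of coordinates, and both laws are products across this splitting, then $W_{K'+K''}^2=W_{K'}^2+W_{K''}^2$. We also use Gelbrich's inequality \cite{Gel}: $W_K$ does not increase when both laws are replaced by the Gaussian laws with the same means and covariances.

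\subsection{The linear model}

Let $a=\one/\sqrt d$. For a real random variable $r$ independent of $G$, put
\[
Y(r)=r\,a+\tfrac1{\sqrt2}\big(G-\langle G,a\rangle a\big),\qquad
\cG(K;r_0,r_1)=W_K^2\big(Y(r_0),Y(r_1)\big).
\]
We shall take $r_i=R_i-\sqrt d$. Couplings with a common $U$, or a common $G$, give
\begin{equation}\label{eq:radial}
W_K(RU,\tilde RU)\le\sqrt A\,W_2(R,\tilde R),\qquad W_K(Y(r),Y(\tilde r))\le\sqrt A\,W_2(r,\tilde r).
\end{equation}
For normal $r_i$ the model can be solved.

\begin{proposition}[The integral as a Bures--Wasserstein cost]\label{prop:bures}
Let $\kappa_0,\kappa_1\ge-2/d$ and $C_i=I+\frac{\kappa_i}2\one\one^\top$. Then the integral in \eqref{eq:F} is well defined, and
\[
\Phi(K)=\tfrac12W_K^2\big(N(0,C_0),N(0,C_1)\big)=\cG(K;r_0,r_1)\qquad\text{for } r_i\sim N\big(0,\tfrac12+\tfrac{d\kappa_i}4\big).
\]
\end{proposition}

In particular, if $\pi_q$ is the projection onto the first $q$ coordinates, then
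\begin{equation}\label{eq:proj}
\Phi(\pi_q)=\tfrac12\Big(\sqrt{1+q\kappa_0/2}-\sqrt{1+q\kappa_1/2}\Big)^2 .
\end{equation}

\begin{remark}
The squared coordinates of $X_i$ have covariance matrix $2(1+\kappa_i)I+\kappa_i\one\one^\top$, which is close to $2C_i$. Thus $\Phi$ is a second Bures--Wasserstein term. It compares the fluctuations of the squared coordinates.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{The closed formula}

Consider a sequence of triples $(d,\nu_0,\nu_1)$ with $\kappa_0\neq\kappa_1$. We suppress its index and put
\[
n=\frac1{|\kappa_0-\kappa_1|},\qquad \xi_i=\sqrt n\,\Big(\frac{R_i^2}d-1\Big).
\]
We assume that, for some constant $M\ge1$ and $i=0,1$,
\begin{equation}\label{eq:ass}
n\to\infty,\qquad n\le Md,\qquad \E\xi_i^4\le M,\qquad \Pp(|\xi_i|>t)\le Me^{-t^2/M}\quad(0\le t\le\log n).
\end{equation}
We call $\xi_i$ \emph{asymptotically normal} if each of its subsequential limit laws is normal, possibly degenerate.

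\begin{theorem}[Closed formula for the generator effect]\label{thm:main}
Assume \eqref{eq:ass}, and let $K$ range over all nonzero positive semidefinite $d\times d$ matrices.
\begin{enumerate}[label=(\roman*)]
\item We have $\displaystyle\liminf\ \inf_K\frac{\Gamma(K)}{F(K)}\ge1$.
\item We have $\displaystyle\sup_K\Big|\frac{\Gamma(K)}{F(K)}-1\Big|\to0$ if and only if $\xi_0$ and $\xi_1$ are asymptotically normal.
\end{enumerate}
The same holds if, in \eqref{eq:F}, each $\kappa_i$ is replaced by a number $\kappa_i+o(1/n)$ that is at least $-2/d$.
\end{theorem}

The theorem applies to the following families. The Pearson type II law with integer parameter $D\ge d$ is the $d$-dimensional marginal of the uniform law on a sphere in $\R^D$.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Family & $R^2$ is proportional to & $\kappa$\\
\midrule
Exponential power, $p>0$ fixed (Gaussian: $p=2$) & $\mathrm{Gamma}(d/p)^{2/p}$ & $(4/p-2)/d+O(d^{-2})$\\
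Student-$t_\theta$, $\theta>4$ & $\chi_d^2/\chi_\theta^2$ & $2/(\theta-4)$\\
Pearson type II (Sphere: $D=d$; Ball: $D=d+2$) & $\chi_d^2/(\chi_d^2+\chi_{D-d}^2)$ & $-2/(D+2)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}[Classical families]\label{cor:classical}
\begin{enumerate}[label=(\roman*)]
\item Let $\nu_0,\nu_1$ belong to these families, with $\kappa_0,\kappa_1\to0$ and $\max(|\kappa_0|,|\kappa_1|,1/d)=O(|\kappa_0-\kappa_1|)$. Then \eqref{eq:headline} holds uniformly in $\Sigma_0,\Sigma_1$.
\item For a Gaussian and a Student-$t_\theta$ generator,
\[
\lim_{\theta\to\infty}\ \sup_{d\ge1}\ \sup_K\Big|\frac{\Gamma(K)}{F(K)}-1\Big|=0 .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The trace term in \eqref{eq:F} matters when a few eigenvalues dominate. For $d=1$, $K=1$ and $\kappa_0=0$, we get $F\sim\kappa_1^2/32+\kappa_1^2/16=3\kappa_1^2/32$. This is the value predicted by the Cornish--Fisher expansion of the Student quantiles.
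\item The theorem is asymptotic. It gives no exact value for a fixed triple $(d,\nu_0,\nu_1)$, and we do not prove a rate for the convergence in (ii).
\end{enumerate}
\end{remark}

\subsection{Arbitrary generators}

The next result requires only $\E R_i^2=d$. For well-conditioned $K$, it shows what replaces $\Phi$ when the radii are not asymptotically normal.

\begin{theorem}[Equivalence with the linear model]\label{thm:model}
Let $r_i=R_i-\sqrt d$ and $v=(1+\max_i\E r_i^2)/d$. For all $d$, $K$, $\nu_0$ and $\nu_1$,
\[
\Big|\sqrt{\Gamma(K)}-\sqrt{\cG(K;r_0,r_1)}\Big|\le C\sqrt{\lambda_1}\;v^{1/12}.
\]
\end{theorem}

For very wide or very thin shells, the shape of the generators enters only through $\delta_R$.

\begin{theorem}[Arithmetic and harmonic means]\label{thm:means}
Let $K$ be positive definite.
\begin{enumerate}[label=(\roman*)]
\item We have $\sqrt A\,\delta_R-\sqrt{8\tr K^2/\tr K}\le\sqrt{\Gamma(K)}\le\sqrt A\,\delta_R$.
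\item For $w>0$ put
\[
\omega=AH\,\frac{\tr K^{-2}}d\Big(w^2+\frac1d\Big),\qquad \eps_w=\max_i\big\|(|R_i-\sqrt d|-w)_+\big\|_2 .
\]
If $\omega\le c$, then $\big|\sqrt{\Gamma(K)}-\sqrt H\,\delta_R\big|\le C\big(\sqrt H\,w\,\omega^{1/8}+\sqrt A\,\eps_w\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The upper bound in (i) is Wong's. By the lower bound, it is asymptotically exact whenever $\delta_R^2\gg d\tr K^2/(\tr K)^2$.
\item Suppose that $\lambda_1/\lambda_d$ is bounded, $\delta_R\to0$, $d\to\infty$, and the variables $(R_i-\sqrt d)^2/\delta_R^2$ are uniformly integrable. Taking for $w$ a large multiple of $\delta_R$ gives $\Gamma\sim H\delta_R^2$. To leading order, the coupling in the proof moves a point $x$ in the direction $K^{-1}x$ instead of radially.
\end{enumerate}
\end{remark}

\section{Examples}\label{sec:ex}

We use the test spectra of \cite[Section 5]{AR}, all of which have trace $d^2$. The matrix $K_2$ has eigenvalues $3d$ and $d/2$ in proportions $1/5$ and $4/5$. The matrix $K_5$ has eigenvalues $2d$, $3d/2$, $d$, $d/3$, $d/6$ in equal proportions. The eigenvalues of $K_{\rm ar}$ and $K_{\rm pow}$ are proportional to $j$ and to $j^{-2}$, respectively, for $1\le j\le d$.

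For a probability measure $\mu$ on $[0,\infty)$ with compact support, let
\[
a_\mu(s)=\int\frac{s^2\,\mu(\mathrm d\lambda)}{s^2+\lambda^2},\qquad
b_\mu(s)=\int\frac{s\lambda\,\mu(\mathrm d\lambda)}{s^2+\lambda^2},\qquad
\mathcal I(\mu)=\frac1{2\pi}\int_0^\infty\log\Big(1+\frac{b_\mu^2}{a_\mu^2}\Big)\dd s .
\]
Let $c_2,c_5,c_{\rm ar}$ be the values of $\mathcal I$ at the limiting spectral laws of $K_2/d$, $K_5/d$ and $K_{\rm ar}/d$. Proposition \ref{prop:bures} gives $c_2=3-\sqrt{29}/2$. Numerically, $c_5\approx0.261$ and $c_{\rm ar}\approx0.260$.

\begin{proposition}[Test cases]\label{prop:ex}
Let $d\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item For Gaussian--Sphere and Gaussian--Ball, $\Gamma(K)\sim\mathcal I(\mu_K)+\tr K/(4d^2)$ uniformly in $K$, where $\mu_K$ is the empirical spectral law. In particular,
\[
\Gamma(K_2)\sim c_2d,\qquad\Gamma(K_5)\sim c_5d,\qquad\Gamma(K_{\rm ar})\sim c_{\rm ar}d,\qquad\Gamma(K_{\rm pow})\sim\frac3{4\pi}\log d .
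\]
\item For Sphere--Ball, $\Gamma(K_2)\to3/5$, $\Gamma(K_5)\to30/67$ and $\Gamma(K_{\rm ar})\sim2/\log d$.
\item For Gaussian--$t_3$ and $t_5$--$t_3$, we have $\Gamma(K)\sim d\,\delta_R^2$ for $K\in\{K_2,K_5,K_{\rm ar}\}$.
\end{enumerate}
\end{proposition}

For $K_2$ and $d=100$, the discretized transport problems in \cite[Table 4]{AR} give $\Gamma\approx30.9$ for Gaussian--Sphere and $\Gamma\approx0.59$ for Sphere--Ball. Our formulas give $100c_2+1/4\approx30.99$ and $H\delta_R^2\approx0.588$.

Proposition \ref{prop:ex} covers nine of the twelve settings that \cite{AR} tabulates at $d=10^6$. It does not cover $K_{\rm pow}$ for the two Student pairs, where the effective rank is bounded, or for Sphere--Ball, where $\omega$ does not tend to zero.

\appendix

\section{Auxiliary results}\label{app:aux}

We use Gaussian hypercontractivity: $\|f(G)\|_p\le(p-1)^{k/2}\|f(G)\|_2$ for $p\ge2$ and polynomials $f$ of degree at most $k$.

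\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $Q$ be symmetric with traceless part $Q_0$, and let $p\ge2$. Then
\[
\Var(U^\top QU)=\frac{2\|Q_0\|_{\rm F}^2}{d(d+2)},\qquad \|d\,U^\top QU-\tr Q\|_p\le C_p\|Q\|_{\rm F}.
\]
In particular, $\|d\,U^\top QU\|_p\le C_p\tr Q$ if $Q$ is positive semidefinite.
\end{lemma}

\begin{proof}
With $U=G/|G|$ we have $G^\top Q_0G=|G|^2\,U^\top Q_0U$, and the two factors are independent. Now use $\E(G^\top Q_0G)^2=2\|Q_0\|_{\rm F}^2$, $\E|G|^4=d(d+2)$, $\||G|^2\|_p\ge d$ and hypercontractivity.
\end{proof}

The next lemma is \cite[Theorem 8.3.1]{AGS} after a linear change of variables.

\begin{lemma}[Dynamic upper bound]\label{lem:dyn}
Let $K$ be positive definite. Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous curve of laws with finite second moments that solves $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$. Then $W_K(\mu_0,\mu_1)\le\int_0^1(\int|v_t|_K^2\dd\mu_t)^{1/2}\dd t$.
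\end{lemma}

\begin{lemma}[Decoupling]\label{lem:dec}
Suppose that the law of $(S,T)$ is within total variation distance $\eps$ of $\mu\otimes\law(T)$. Then, on an extension of the probability space, there is $S'\sim\mu$ independent of $T$ with $\Pp(S'\ne S)\le\eps$.
\end{lemma}

\begin{proof}
Conditionally on $T$, take a maximal coupling of the law of $S$ with $\mu$.
\end{proof}

\begin{lemma}[Chi variables]\label{lem:chi}
For integers $m\ge1$, we have $\|\chi_m-\sqrt m\|_4\le C$ and $W_2(\chi_m-\sqrt m,N(0,\frac12))\le C/\sqrt m$.
\end{lemma}

\begin{proof}
Put $g=\chi_m-\sqrt m$ and $h=(\chi_m^2-m)/(2\sqrt m)$. Then $|g|\le2|h|$ and $h-g=g^2/(2\sqrt m)$. For i.i.d.\ summands with a finite fourth moment, the central limit theorem holds in $W_2$ at rate $m^{-1/2}$ \cite{Rio}. Apply this to $h$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section \ref{sec:frame}}

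\begin{proof}[Proof of Proposition \ref{prop:bures}]
The second equality holds because $Y(r_i)\sim N(0,C_i/2)$. Let $N_{ij}$ be the sum of the square roots of the eigenvalues of $C_iKC_jK$; these eigenvalues are nonnegative. The Gaussian formula gives
\[
W_K^2\big(N(0,C_0),N(0,C_1)\big)=N_{00}+N_{11}-2N_{01}.
\]
Since $\int_0^\infty\log(1+x/s^2)\dd s=\pi\sqrt x$, we have $N_{ij}=\frac1\pi\int_0^\infty\log\det(I+s^{-2}C_iKC_jK)\dd s$.

Put $w_i=1+\kappa_iz(s)$. The block matrix below is a rank-two perturbation of the one with $C_i=C_j=I$. The matrix determinant lemma therefore gives
\[
\det(s^2I+C_iKC_jK)=\det\begin{pmatrix}sI&C_iK\\-C_jK&sI\end{pmatrix}
=\det(s^2I+K^2)\,\det\begin{pmatrix}1+\kappa_i\re z&\kappa_i\im z\\-\kappa_j\im z&1+\kappa_j\re z\end{pmatrix}.
\]
The last determinant equals $\re(w_i\bar w_j)$, which is thus positive. Hence
\[
N_{00}+N_{11}-2N_{01}=\frac2\pi\int_0^\infty\log\frac{|w_0||w_1|}{\re(w_0\bar w_1)}\dd s=2\Phi(K).\qedhere
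\]
\end{proof}

\subsection{Proofs of Section \ref{sec:main}}

We begin with Theorem \ref{thm:model}, which is used in the proof of Theorem \ref{thm:main}.

Partition $\{1,\dots,d\}$ into blocks $I_h$ of sizes $d_h$. Let $\bar\lambda_h$ be the average of the $\lambda_j$ over $I_h$, let $\bar K=\operatorname{diag}(\bar\lambda_h)$, and let $e_h=\one_{I_h}/\sqrt{d_h}$. Denote by $\rho_i$ the vector of Euclidean norms of the blocks of $X_i$, and put $\hat Y_i=(\langle Y(r_i),e_h\rangle)_h$.

\begin{lemma}[Averaging within blocks]\label{lem:avg}
Let $\Delta^2=\sum_h(d_h\bar\lambda_h)^{-1}\sum_{j\in I_h}(\lambda_j-\bar\lambda_h)^2$, omitting blocks with $\bar\lambda_h=0$. Then
\[
0\le W_{\bar K}(\rho_0,\rho_1)-\sqrt{\Gamma(K)}\le\sqrt8\,\Delta,\qquad
0\le W_{\bar K}(\hat Y_0,\hat Y_1)-\sqrt{\cG(K;r_0,r_1)}\le\sqrt2\,\Delta .
\]
\end{lemma}

\begin{proof}
We have $X_i=\sum_h\rho_{i,h}V_h$, where the $V_h$ are uniform on the unit spheres of the blocks and independent of each other and of $\rho_i$ \cite[Lemma B.1]{AR}. Moreover, $\E\rho_{i,h}^2=d_h$ and $\E|V_h|_K^2=\bar\lambda_h$. Lifting a coupling of $\rho_0,\rho_1$ with common $V_h$ gives $\sqrt\Gamma\le W_{\bar K}(\rho_0,\rho_1)$.

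Conversely, the map that sends $x$ to the vector of $K$-norms of its blocks is $1$-Lipschitz from $|\cdot|_K$ to $|\cdot|$. It sends $X_i$ to $(\rho_{i,h}|V_h|_K)_h$. By Lemma \ref{lem:quad},
\[
\sum_h\E\,\rho_{i,h}^2\big(|V_h|_K-\bar\lambda_h^{1/2}\big)^2\le\sum_h\frac{d_h}{\bar\lambda_h}\Var(|V_h|_K^2)\le2\Delta^2 .
\]
The first claim follows from the triangle inequality.

The component of $Y(r_i)$ orthogonal to all $e_h$ is independent of $\hat Y_i$, and its law does not depend on $i$. Using a common such component gives $\sqrt\cG\le W_{\bar K}(\hat Y_0,\hat Y_1)$. Conversely, the map $y\mapsto(\langle Ke_h,y\rangle/\bar\lambda_h^{1/2})_h$ is $1$-Lipschitz from $|\cdot|_K$ to $|\cdot|$, by Bessel's inequality. It sends $Y(r_i)$ to
\[
\Big(\bar\lambda_h^{1/2}\hat Y_{i,h}+(2\bar\lambda_h)^{-1/2}\langle(K-\bar\lambda_hI)e_h,G\rangle\Big)_h .
\]
The second summands have total variance $\Delta^2/2$, which proves the second claim.
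\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Assume $\lambda_1=1$, and note that $1/d\le v\le3$. Let $k=\lceil v^{-1/6}\rceil$. Choose at most $k$ blocks such that $\sqrt{\lambda_j}$ varies by at most $1/k$ on each. Then $(\lambda_j-\bar\lambda_h)^2\le2(\lambda_j+\bar\lambda_h)/k^2$ for $j\in I_h$, so $\Delta^2\le4/k\le4v^{1/6}$. By Lemma \ref{lem:avg}, it suffices to prove
\begin{equation}\label{eq:goal}
\big|W_{\bar K}(\rho_0,\rho_1)-W_{\bar K}(\hat Y_0,\hat Y_1)\big|^2\le Ck^2v^{1/2}.
\end{equation}

Let $\alpha=(\sqrt{d_h/d})_h$, a unit vector, and put $\Psi_\alpha(r,g)=g+(r-\langle\alpha,g\rangle)\alpha$. Then $\hat Y_i=\Psi_\alpha(r_i,g^*)$, where $g^*$ has independent $N(0,\frac12)$ entries. Let $\chi=(\chi_{d_h})_h$ have independent entries, independent of $R_i$. Put $g=\chi-\sqrt d\,\alpha$ and $u=\chi/|\chi|$. We may take $\rho_i=R_iu$, and then
\[
\rho_i-\sqrt d\,\alpha-\Psi_\alpha(r_i,g)=(R_i-|\chi|)(u-\alpha)-\big(|\chi|-\sqrt d-\langle\alpha,g\rangle\big)\alpha .
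\]
The variable $R_i-|\chi|$ is independent of $u$ and has second moment at most $Cdv$. By Lemma \ref{lem:quad}, $\E(u_h-\alpha_h)^2\le\Var(u_h^2)/\alpha_h^2\le2/d$. Further, $0\le|\chi|-\sqrt d-\langle\alpha,g\rangle\le|g|^2/(2\sqrt d)$ and $\E|g|^4\le Ck^2$. Hence the right-hand side has mean square at most $Ck^2v$.

Call a block small if $d_h\le v^{-1/2}$, and let $\alpha'$ be $\alpha$ with the entries of the small blocks set to zero. Then $|\alpha-\alpha'|^2\le kv^{-1/2}/d$ and
\[
|\Psi_\alpha(r,g)-\Psi_{\alpha'}(r,g)|\le|\alpha-\alpha'|\,(|r|+2|g|).
\]
So replacing $\alpha$ by $\alpha'$ causes a mean square error of at most $Ck^2v^{1/2}$, both for $g$ and for $g^*$.

The small coordinates of $\Psi_{\alpha'}(r_i,g)$ are independent of the others, and their law does not depend on $i$. They therefore contribute nothing to the transport cost. The same holds for $g^*$. On the other coordinates, Lemma \ref{lem:chi} couples $g$ and $g^*$ with mean square error at most $Ckv^{1/2}$, and $\Psi_{\alpha'}$ is $1$-Lipschitz in $g$. This proves \eqref{eq:goal}.
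\end{proof}

We turn to Theorem \ref{thm:main}. Until the end of its proof we assume \eqref{eq:ass}, and constants may depend on $M$. We fix a small $\eta>0$, below a threshold depending on $M$, and put $q=\lfloor\eta n\rfloor$. The word ``eventually'' and the symbol $o(\cdot)$ refer to the sequence with $\eta$ fixed. They are always uniform in $K$.

The only properties of the $\kappa_i$ that we use are
\begin{equation}\label{eq:kappa}
\kappa_i\ge-2/d,\qquad n|\kappa_0-\kappa_1|\to1,\qquad \E\xi_i^2=n\kappa_i+2n/d+o(1),
\end{equation}
and their consequence $|\kappa_i|\le C/n$. The last property follows from $\E\xi_i^2/n=\kappa_i(1+2/d)+2/d$. This accounts for the final sentence of the theorem. Put $y_i=\sqrt{n/d}\,r_i=\sqrt n\,\big((1+\xi_i/\sqrt n)^{1/2}-1\big)$. Then
\begin{equation}\label{eq:y}
|y_i|\le|\xi_i|,\qquad |y_i-\xi_i/2|\le\xi_i^2/(2\sqrt n).
\end{equation}

\begin{lemma}[Leading coordinates]\label{lem:top}
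Eventually, $|\Gamma(K)/F(K)-1|\le C\eta^{1/4}$ for all $K$ of rank $q$.
\end{lemma}

\begin{proof}
Regard $K$ as a positive definite matrix on $\R^q$. Put
\[
h_{jl}=\frac{\lambda_j\lambda_l}{\lambda_j+\lambda_l},\qquad S^2=\frac1{16}\Big(\sum_{j,l\le q}h_{jl}+\tr K\Big).
\]
We show that both $F(K)$ and $\Gamma(K)$ equal $(1+O(\eta^{1/4}))S^2/n^2$.

\emph{Step 1: the formula.} For $\kappa$ between $\kappa_0$ and $\kappa_1$, we have $|\kappa z|\le C\eta$ and $\partial_\kappa\arg(1+\kappa z)=\im z/|1+\kappa z|^2$. So the angle in \eqref{eq:F} is $(1+O(\eta))(\kappa_0-\kappa_1)\im z$, and it is $O(\eta)$. Moreover,
\begin{equation}\label{eq:imz}
\int_0^\infty(\im z)^2\dd s=\frac14\sum_{j,l}\int_0^\infty\frac{s^2\lambda_j\lambda_l\dd s}{(s^2+\lambda_j^2)(s^2+\lambda_l^2)}=\frac\pi8\sum_{j,l}h_{jl}.
\end{equation}
Since $-\log\cos x=x^2/2+O(x^4)$, we obtain $F(K)=(1+O(\eta))S^2/n^2$.

\emph{Step 2: truncation.} Replace $\xi_i$ by $\xi_i1_{\{|\xi_i|\le\log n\}}$ minus its mean. By \eqref{eq:ass} and the Cauchy--Schwarz inequality, this changes $\xi_i$ by $o(1/n)$ in $L^2$. It thus changes $R_i$ by $o(\sqrt d/n)$ in $L^2$. By \eqref{eq:radial} and $\tr K\le16S^2$, it changes $\sqrt\Gamma$ by $o(S/n)$. We may therefore assume that
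\[
|\xi_i|\le1+\log n,\qquad \E e^{\xi_i^2/(4M)}\le C .
\]

\emph{Step 3: an $L^2$ bound.} Let $q_0=\lfloor n/(2M)\rfloor\le d/2$, and let $\gamma$ denote the standard Gaussian law in any dimension. The first $q_0$ coordinates of $\sqrt d\,U$ have $\gamma$-density $\varphi_{d-q_0}(d-|x|^2)/\varphi_d(d)$, where $\varphi_m$ is the $\chi^2_m$ density. By Stirling's formula this is at most $C$.

Hence, given $\xi_i$, the law of the first $q_0$ coordinates of $X_i$ is bounded by $C\cdot N(0,(1+u)I)$ with $u=\xi_i/\sqrt n$. The $\gamma$-density of this normal law has $L^2(\gamma)$ norm
\[
(1-u^2)^{-q_0/4}\le e^{q_0u^2/2}\le e^{\xi_i^2/(4M)}.
\]
By Minkowski's inequality, the $\gamma$-density of the first $q_0$ coordinates of $X_i$ has $L^2(\gamma)$ norm at most $C$.

\emph{Step 4: Hermite expansion.} By spherical symmetry,
\[
\E e^{\langle y,X_i\rangle-|y|^2/2}=\sum_{k\ge0}c_{i,k}\frac{(|y|^2/2)^k}{k!},\qquad c_{i,0}=1,\quad c_{i,1}=0,\quad c_{i,2}=\kappa_i+o(1/n).
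\]
The left-hand side generates the expectations of the Hermite polynomials $\mathrm{He}_\beta(X_i)$. So the $\gamma$-density of the first $q$ coordinates is
\[
p_i=\sum_{k\ge0}c_{i,k}Q_k,\qquad Q_k=\sum_{|\beta|=k}\prod_{j\le q}\frac{\mathrm{He}_{2\beta_j}(x_j)}{2^{\beta_j}\beta_j!},\qquad
\|Q_k\|_2^2=\sum_{|\beta|=k}\prod_{j\le q}\frac{(1/2)_{\beta_j}}{\beta_j!}=\frac{(q/2)_k}{k!}.
\]
Here $(x)_k$ is the rising factorial, and norms of functions refer to $\gamma$. The same coefficients $c_{i,k}$ appear in dimension $q_0\ge q$, and $(q/2)_k/(q_0/2)_k$ decreases in $k$. For $g_i=\sum_{k\ge3}c_{i,k}Q_k$, Step 3 thus gives
\[
\|g_i\|_2^2\le C\frac{(q/2)_3}{(q_0/2)_3}\le C\eta^3,\qquad \|p_i-1\|_2\le C\eta .
\]

Let $\cL=\sum_j\lambda_j^{-1}(x_j\partial_j-\partial_j^2)$, so that $\cL\,\mathrm{He}_\beta=(\sum_j\beta_j/\lambda_j)\mathrm{He}_\beta$. For centred $g$ put
\[
\|g\|_{-1}^2=\int g\,\cL^{-1}g\dd\gamma=\int|\nabla\cL^{-1}g|_{K^{-1}}^2\dd\gamma .
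\]
After normalization, the summands of $\|Q_k\|_2^2$ give the law of the colour counts among the first $k$ draws $J_1,\dots,J_k$ from a P\'olya urn with initial weights $1/2$. Therefore
\[
\frac{\|Q_k\|_{-1}^2}{\|Q_k\|_2^2}=\E\Big(2\sum_{l\le k}\lambda_{J_l}^{-1}\Big)^{-1}.
\]
This ratio decreases in $k$ for every $K$, which is the source of the uniformity. A direct computation gives
\[
f:=\cL^{-1}Q_2=\frac1{32}\sum_j\lambda_j\mathrm{He}_4(x_j)+\frac18\sum_{j<l}h_{jl}\mathrm{He}_2(x_j)\mathrm{He}_2(x_l),\qquad \|Q_2\|_{-1}=S .
\]
As $\|Q_2\|_2\ge q/\sqrt8$, we conclude that
\begin{equation}\label{eq:hm1}
\|g_i\|_{-1}\le\frac{\|g_i\|_2\,S}{\|Q_2\|_2}\le\frac{C\sqrt\eta\,S}n,\qquad \|p_i-1\|_{-1}\le\frac{CS}n .
\end{equation}
Hypercontractivity, applied to each $\partial_jf$, also gives
\begin{equation}\label{eq:hyper}
\big\||\nabla f|_{K^{-1}}^2\big\|_2\le27S^2 .
\end{equation}
Write $W=W_K(p_0\gamma,p_1\gamma)=\sqrt\Gamma$ and $m=|c_{0,2}-c_{1,2}|=(1+o(1))/n$.

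\emph{Step 5: upper bound.} A segment of densities $p^{(t)}=(1-t)p+t\tilde p$ solves the continuity equation with velocity $K^{-1}\nabla\phi/p^{(t)}$, where $\phi=\cL^{-1}(\tilde p-p)$. By Lemma \ref{lem:dyn},
\[
W_K(p\gamma,\tilde p\gamma)\le\int_0^1\Big(\int\frac{|\nabla\phi|_{K^{-1}}^2}{p^{(t)}}\dd\gamma\Big)^{1/2}\dd t .
\]
Put $\tilde p_i=(1-\sqrt\eta)p_i+\sqrt\eta$. On the segment from $p_i$ to $\tilde p_i$ we have $p^{(t)}\ge t\sqrt\eta$, so this segment costs at most $2\eta^{1/4}\|p_i-1\|_{-1}$.

On the segment from $\tilde p_0$ to $\tilde p_1$ we have $p^{(t)}\ge\sqrt\eta$, and hence $1/p^{(t)}\le1+|p^{(t)}-1|/\sqrt\eta$. Here $\phi=(1-\sqrt\eta)(\pm mf+\cL^{-1}(g_1-g_0))$. By \eqref{eq:hyper} and $\|p^{(t)}-1\|_2\le C\eta$, this segment costs at most
\[
mS(1+C\sqrt\eta)+\eta^{-1/4}\|g_1-g_0\|_{-1}.
\]
With \eqref{eq:hm1} we obtain $W\le(1+C\eta^{1/4})S/n$.

\emph{Step 6: lower bound.} The second derivatives of $f$ are
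\[
\partial_j\partial_lf=\tfrac12h_{jl}x_jx_l\quad(j\ne l),\qquad
\partial_j^2f=\tfrac38\lambda_j(x_j^2-1)+\tfrac14\sum_{l\ne j}h_{jl}(x_l^2-1).
\]
Since $h_{jl}\le\lambda_j$ and $h_{jl}\le\frac12\sqrt{\lambda_j\lambda_l}$, it follows that $|u^\top\nabla^2f(x)u|\le(|x|^2+q)|u|_K^2$ for all $u$.

Let $(X_0',X_1')$ be an optimal coupling of $p_0\gamma$ and $p_1\gamma$, and let $N=\max_i|X_i'|^2$. By orthogonality, $|\E f(X_1')-\E f(X_0')|=mS^2$. By \eqref{eq:hyper}, $\E|\nabla f(X_0')|_{K^{-1}}^2\le(1+C\eta)S^2$. Taylor's formula now gives
\[
mS^2\le(1+C\eta)SW+\tfrac52qW^2+C\lambda_1\E\big[N^21_{\{N>4q\}}\big].
\]
As $R_i^2\le2d$, Lemma \ref{lem:quad} with $Q=\pi_q$ yields $\|N\|_4\le Cq$ and $\Pp(N>4q)\le Cq^{-8}$. Since $\lambda_1\le16S^2$, the last term is $o(S^2/n)$. By Step 5, $qW^2\le C\eta SW$. Hence $W\ge(1-C\eta)S/n$ eventually.
\end{proof}

Split vectors as $x=(x',x'')\in\R^q\times\R^{d-q}$, and write $K=K'+K''$ accordingly. We have $X_i=(T_i'V',T_i''V'')$ with $T_i'=R_i\sqrt B$ and $T_i''=R_i\sqrt{1-B}$. Here $B\sim\mathrm{Beta}(\frac q2,\frac{d-q}2)$, the directions $V',V''$ are uniform, and $R_i,B,V',V''$ are independent. With $\zeta=\sqrt{dB}-\sqrt q$,
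\begin{equation}\label{eq:t}
t_i:=T_i'-\sqrt q=(1+y_i/\sqrt n)\,\zeta+\sqrt{q/n}\;y_i .
\end{equation}
By Lemma \ref{lem:quad} and \eqref{eq:y}, the variables $\zeta$ and $t_i$ are bounded in $L^4$. If $q/d\to\alpha$, where necessarily $\alpha\le1/2$, the central limit theorem and the delta method give $\zeta\Rightarrow\zeta_\infty\sim N(0,\frac{1-\alpha}2)$. The densities of $\zeta$ are log-concave, so this convergence also holds in total variation \cite[Proposition 2]{CS}.

\begin{lemma}[Splitting the spectrum]\label{lem:split}
Eventually, for all $K$,
\[
\Big|\sqrt{F(K)}-\sqrt{F(K')+F(K'')}\Big|^2\le C\eta\,\frac{\tr K''}n .
\]
If $\xi_0$ and $\xi_1$ are asymptotically normal, the same inequality holds for $\Gamma$.
\end{lemma}

\begin{proof}
The trace term of $F$ is additive, and so is $W_K^2$ for product laws. It therefore suffices to show that each of $N(0,C_i)$ and $\law(X_i)$ is within squared $W_K$ distance $C\eta\tr K''/n$ of the product of its two marginals. We drop the index $i$.

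For $Y\sim N(0,I+\frac\kappa2\one\one^\top)$ we have $\E[Y''\mid Y']=\frac{\kappa}{2+q\kappa}\langle\one,Y'\rangle\one$. Its mean squared $K''$-norm is
\[
\frac{q\kappa^2}{4+2q\kappa}\tr K''\le C\eta\,\frac{\tr K''}n .
\]
Replacing this summand of $Y''$ by an independent copy produces the product law.

For $X$, we claim that eventually there is $\hat y$ independent of $t$ with $\|y-\hat y\|_2\le C\sqrt\eta$. It is enough to prove this along subsequences on which $q/d\to\alpha$ and $y$ converges in law, with $C$ independent of the subsequence. By Skorokhod's representation and \eqref{eq:y}, we may assume that $y\to y_\infty\sim N(0,\sigma^2)$ almost surely and in $L^2$, where $\sigma\le C$. We take $\zeta$ independent of these variables.

Conditioning on them in \eqref{eq:t} shows that the law of $(y_\infty,t)$ converges in total variation to that of $(y_\infty,t_\infty)$, where $t_\infty=\sqrt\eta\,y_\infty+\zeta_\infty$. The limit is jointly normal. Hence $y_\infty-bt_\infty$ is independent of $t_\infty$ for
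\[
b=\frac{\sqrt\eta\,\sigma^2}{\eta\sigma^2+(1-\alpha)/2}\le C\sqrt\eta .
\]
By Lemma \ref{lem:dec}, there is $\hat y$ independent of $t$, distributed as $y_\infty-bt_\infty$, with $\Pp(\hat y\ne y_\infty-bt)\to0$. Both variables are bounded in $L^4$, so their $L^2$ distance tends to zero. The claim follows.

Put $\hat T=\sqrt{1-q/d}\,(\sqrt d+\sqrt{d/n}\,\hat y)$, which is independent of $T'$. By Lemma \ref{lem:quad},
\[
\|T''-\sqrt{1-q/d}\,R\|_2^2\le Cq/d\le C\eta d/n .
\]
With the claim, this gives $\|T''-\hat T\|_2^2\le C\eta d/n$. Using independent randomization, couple $\hat T$ optimally with a variable $\tilde T$ distributed as $T''$. Then $\tilde T$ is independent of $T'$, and $\|T''-\tilde T\|_2\le2\|T''-\hat T\|_2$. The vector $(T'V',\tilde TV'')$ has the required product law. Its mean squared $K$-distance from $X$ is
\[
\|T''-\tilde T\|_2^2\,\frac{\tr K''}{d-q}\le C\eta\,\frac{\tr K''}n .\qedhere
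\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1--3 we may assume, by continuity, that $K$ is positive definite.

\emph{Step 1: choice of the cut.} By \eqref{eq:proj} and \eqref{eq:kappa}, $\Phi(\pi_l)\ge c\,l\min(l,n)/n^2$ for $1\le l\le d$. Write $K=\sum_l(\lambda_l-\lambda_{l+1})\pi_l$ with $\lambda_{d+1}=0$. Superadditivity and summation by parts give
\begin{equation}\label{eq:scale}
\frac1{n^2}\sum_j\min(j,n)\lambda_j\le C\Phi(K)\le CF(K).
\end{equation}
Fix a large integer $L$, and let $\eta$ range over $\{2^{-L-1},\dots,2^{-2L}\}$. For each $j$, the numbers $\eta n$ that are smaller than $j$ sum to at most $2\min(j,n)$. Thus the sum over $\eta$ of $\eta\tr K''/n$ is at most twice the left-hand side of \eqref{eq:scale}. For one of these $\eta$, depending on $K$, we therefore have
\begin{equation}\label{eq:cut}
\eta\,\frac{\tr K''}n\le\frac CLF(K),\qquad \lambda_{q+1}+\frac{\tr K''}n\le C_LF(K).
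\end{equation}
The second bound follows directly from \eqref{eq:scale}, because $q\ge c_Ln$. Only finitely many $\eta$ occur, so the lemmas eventually apply to all of them.

\emph{Step 2: the remaining coordinates.} By \eqref{eq:y} we have $v\le C/n$. Theorem \ref{thm:model} and \eqref{eq:cut} give
\[
\sqrt{\Gamma(K'')}=\sqrt{\cG(K'';r_0,r_1)}+o(1)\sqrt{F(K)} .
\]
Let $\bar r_i$ be normal with the mean and variance of $r_i$, and let $r_i^*\sim N(0,\frac12+\frac{d\kappa_i}4)$. By \eqref{eq:kappa} and \eqref{eq:y}, $W_2(\bar r_i,r_i^*)=o(\sqrt{d/n})$. By \eqref{eq:radial} and \eqref{eq:cut}, a change of this size alters $\sqrt{\cG(K'';\cdot,\cdot)}$ by $o(1)\sqrt{F(K)}$.

Gelbrich's inequality gives $\cG(K'';r_0,r_1)\ge\cG(K'';\bar r_0,\bar r_1)$. Proposition \ref{prop:bures} gives $\cG(K'';r_0^*,r_1^*)=\Phi(K'')$. Finally, $F(K'')-\Phi(K'')\le C\tr K''/n^2=o(F(K))$. Altogether,
\begin{equation}\label{eq:bulk}
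\sqrt{\Gamma(K'')}\ge\sqrt{F(K'')}-o(1)\sqrt{F(K)} .
\end{equation}
If the $\xi_i$ are asymptotically normal, then $W_2(r_i,r_i^*)=o(\sqrt{d/n})$ as well, by the fourth-moment bound. In that case \eqref{eq:bulk} is an equality up to $o(1)\sqrt{F(K)}$.

\emph{Step 3: part (i) and sufficiency in (ii).} Combine $\Gamma(K)\ge\Gamma(K')+\Gamma(K'')$ with Lemma \ref{lem:top} for $K'$, with \eqref{eq:bulk}, and with Lemma \ref{lem:split} for $F$. Using \eqref{eq:cut} and $F(K')\le F(K)$, we get
\[
\sqrt{\Gamma(K)}\ge\big(1-C2^{-L/4}-CL^{-1/2}-o(1)\big)\sqrt{F(K)} .
\]
Since $L$ is arbitrary, this proves (i). Under asymptotic normality, Lemma \ref{lem:split} for $\Gamma$ and the equality in \eqref{eq:bulk} give the matching upper bound in the same way.

\emph{Step 4: necessity in (ii).} Suppose that $\sup_K|\Gamma/F-1|\to0$. Pass to any subsequence along which $\xi_i\Rightarrow\xi_i^\infty$ for $i=0,1$, and along which $n/d$ and $n\kappa_i$ converge. The limits $\xi_i^\infty$ are centred and sub-Gaussian.

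Take $K=\pi_q$. The distance between two spherical laws equals the distance between their radial laws \cite{CRT}, so $\Gamma(\pi_q)=W_2^2(t_0,t_1)$. By \eqref{eq:t}, $t_i$ converges in $W_2$ to $t_i^\infty=\sqrt\eta\,\xi_i^\infty/2+\zeta_\infty$. This limit is centred, and by \eqref{eq:kappa} its variance is $\sigma_i^2=\frac12+\frac\eta4\lim n\kappa_i$. By \eqref{eq:proj}, $F(\pi_q)\to(\sigma_0-\sigma_1)^2$.

Thus $W_2(t_0^\infty,t_1^\infty)=|\sigma_0-\sigma_1|$. By the equality case of the Cauchy--Schwarz inequality, $t_0^\infty/\sigma_0$ and $t_1^\infty/\sigma_1$ have the same law. Comparing cumulants of order $k\ge3$ gives
\[
\operatorname{cum}_k(\xi_0^\infty)=(\sigma_0/\sigma_1)^k\operatorname{cum}_k(\xi_1^\infty)\qquad\text{for all small }\eta .
\]
The ratio $\sigma_0/\sigma_1$ is not constant in $\eta$, because $n|\kappa_0-\kappa_1|\to1$. Hence all these cumulants vanish, and $\xi_0^\infty,\xi_1^\infty$ are normal.
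\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
(i) The hypothesis gives $n\to\infty$ and $n=O(d)$, and $n=O(\theta)$ for a Student law. In each family, $R^2/d$ is a constant $1+O(1/n)$ times a product of fixed powers of at most two gamma variables. These have mean one and shape at least $cn$. They are independent, except in the Pearson case, where they are normalized partial sums of one $\chi^2$ sequence. Bernstein's inequality and the formulas for gamma moments give \eqref{eq:ass}. The central limit theorem and the delta method give asymptotic normality.

(ii) Consider any sequence $(\theta,d,K)$ with $\theta\to\infty$. Marginals of standardized Gaussian and $t_\theta$ laws are of the same type. So padding $K$ with zeros changes neither $\Gamma$ nor $F$. We may thus assume $d\ge\theta$, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:means}]
Part (i) is Lemma \ref{lem:avg} with a single block. For (ii), put
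\[
Z=\sqrt d\,U,\qquad L=HK^{-1},\qquad \beta=\tr L^2/d,\qquad \ell(x)=x^\top Lx/|x|^2 .
\]
Then $\tr L=d$, $\beta\ge1$ and $\omega=(A/H)\beta(w^2+1/d)$. Lemma \ref{lem:quad} gives
\begin{equation}\label{eq:mom}
\big\||Z|_K\big\|_8\le C\sqrt{dA},\qquad\big\||LZ|_K\big\|_8\le C\sqrt{dH},\qquad\|\ell(Z)-1\|_8\le C\sqrt{\beta/d}\le C .
\end{equation}

\emph{Step 1: truncation.} Clip $r_i=R_i-\sqrt d$ to $[-w,w]$ and centre it. This changes $r_i$ in $L^2$ by at most $\eps_w+|\E r_i|$, and $|\E r_i|=\E r_i^2/(2\sqrt d)\le w^2+C\eps_w$. By \eqref{eq:radial} and $H\le A$, both $\sqrt\Gamma$ and $\sqrt H\delta_R$ change by at most $C\sqrt A(\eps_w+w^2)$. This is admissible, since $\sqrt A\,w^2\le w\sqrt{H\omega}$.

So we may assume that $X_i=(1+\tau_i)Z$, where $\tau_i$ is independent of $Z$, $\E\tau_i=0$ and $|\tau_i|\le\bar\tau:=2w/\sqrt d$. The normalization $\E R_i^2=d$ is not used again. Put $\eps=\bar\tau\|L\|_{\rm F}=2w\sqrt\beta$. Then $\eps\le2\sqrt{\omega H/A}$, which is small.

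\emph{Step 2: lower bound.} If $|y|\ge|x|$, then $|y|-|x|\le\langle y-x,y/|y|\rangle\le|y-x|_K\sqrt{\ell(y)/H}$. Since $\ell^{-1/2}\ge1-|\ell-1|$, all nonzero $x,y$ satisfy
\[
\big||x|-|y|\big|\le H^{-1/2}|x-y|_K+\big||x|-|y|\big|\,\big(|\ell(x)-1|+|\ell(y)-1|\big).
\]
Apply this to an optimal coupling and use $|R_0-R_1|\le4w$. By \eqref{eq:mom}, $\delta_R\le\sqrt{\Gamma/H}+Cw\sqrt\omega$.

\emph{Step 3: upper bound.} Put $\tilde X_i=(I+\tau_iL)Z$. As $\E|LZ|_K^2=dH$, we have $W_K(\tilde X_0,\tilde X_1)\le\sqrt H\delta_R$. Dropping the index $i$, it remains to show that
\begin{equation}\label{eq:thin}
W_K(X,\tilde X)\le C\sqrt H\,w\,\omega^{1/8}.
\end{equation}
For $0\le t\le1$ let $V_t=\sqrt d\,e^{-t\tau L}Z/|e^{-t\tau L}Z|$. Then $\dot V_t=-\tau b(V_t)$ with $b(x)=Lx-\ell(x)x$. Moreover, $V_t=D_tZ$ for a diagonal matrix $D_t$ with entries $1+O(\eps)$. We pass from $X$ to $\tilde X$ in three moves.

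First, we replace $X$ by $(I+\tau L)V_1$. Integrating the differential equation gives
\[
X-(I+\tau L)V_1=\tau\int_0^1\big[L(V_t-V_1)+Z-\ell(V_t)V_t\big]\dd t .
\]
The $K$-norm of the integrand is at most $C\eps|LZ|_K+(|\ell(Z)-1|+C\eps\ell(Z))|Z|_K$. By \eqref{eq:mom}, this move costs at most $Cw\sqrt A(\eps+\sqrt{\beta/d})\le Cw\sqrt{H\omega}$.

Second, we make $\tau$ independent of $V_1$. Given $\tau$, let $p_{t\tau}$ be the density of $V_t$ with respect to the law of $Z$. It is the conditional expectation, given $G/|G|$, of the Gaussian likelihood ratio $e^\Xi$, where
\[
\Xi=\sum_j\big(s_j-\tfrac12(e^{2s_j}-1)G_j^2\big),\qquad s_j=t\tau L_{jj},\qquad\sum_js_j^2\le\eps^2 .
\]
For small $\eps$ we have $\|\Xi\|_8\le C\eps$ and $\|e^\Xi\|_8\le C$. Since $|e^\Xi-1|\le|\Xi|(1+e^\Xi)$, it follows that
\begin{equation}\label{eq:lr}
\|p_{s}(Z)-1\|_4\le C\eps\qquad\text{for }|s|\le\bar\tau .
\end{equation}
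By Lemma \ref{lem:dec}, there is a copy $\tau'$ of $\tau$, independent of $V_1$, with $\Pp(\tau'\ne\tau)\le C\eps$. By H\"older's inequality, replacing $(I+\tau L)V_1$ by $(I+\tau'L)V_1$ costs at most $C\bar\tau\sqrt{dH}\,\eps^{1/4}\le C\sqrt H\,w\,\omega^{1/8}$.

Third, we replace $V_1$ by a copy of $Z$ that is independent of $\tau'$. This costs at most $(1+\eps)W_K(V_1,Z)$. The law of $V_t$ has density $\bar p(x)=\E p_{t\tau}(x)$, and it solves the continuity equation with velocity $-b(x)\,\E[\tau p_{t\tau}(x)]/\bar p(x)$. We have
\[
\frac{(\E[\tau p_{t\tau}(x)])^2}{\bar p(x)}\le2\bar\tau^2\,\E(p_{t\tau}(x)-1)^2 .
\]
If $\bar p(x)\ge1/2$, this follows from $\E\tau=0$. Otherwise, the left-hand side is at most $\bar\tau^2\bar p(x)\le2\bar\tau^2(1-\bar p(x))^2$. By Lemma \ref{lem:dyn}, \eqref{eq:lr} and \eqref{eq:mom},
\[
W_K(V_1,Z)\le C\bar\tau\eps\,\big\||b(Z)|_K\big\|_4\le Cw\eps\sqrt A\le Cw\sqrt{H\omega}.
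\]
The three estimates prove \eqref{eq:thin}.
\end{proof}

\subsection{Proofs of Section \ref{sec:ex}}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(i) By Corollary \ref{cor:classical} and the last sentence of Theorem \ref{thm:main}, we may use $\kappa_0=0$ and $\kappa_1=-2/d$. Then $1+\kappa_1z=a_{\mu_K}-\mathrm ib_{\mu_K}$, so $\Phi(K)=\mathcal I(\mu_K)$. The spectra of $K_2/d$, $K_5/d$ and $K_{\rm ar}/d$ lie in $[0,3]$, so that $b_\mu/a_\mu\le3/s$. Dominated convergence gives the first three limits.

For $K_{\rm pow}$ we have $\lambda_j=\vartheta_d(d/j)^2$ with $\vartheta_d\le1$ and $\vartheta_d\to6/\pi^2$. The proportion of eigenvalues above $x$ is at most $x^{-1/2}$. Hence $a_{\mu_K}\to1$ and $b_{\mu_K}\to0$ as $s\to\infty$, uniformly in $d$. Also $a_{\mu_K}\ge s^2/(2s^2+8)$ and $b_{\mu_K}\le1/2$, so bounded ranges of $s$ contribute $O(1)$. By \eqref{eq:imz},
\[
\mathcal I(\mu_K)\sim\frac1{2\pi}\int_0^\infty b_{\mu_K}^2\dd s=\frac{\vartheta_d}4\sum_{j,l\le d}\frac1{j^2+l^2}\sim\frac3{4\pi}\log d .
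\]

(ii) Here $R_0=\sqrt d$ and $R_1=\sqrt{d+2}\,e^{-E/d}$, with $E$ standard exponential. The variable $\sqrt d(R_1-\sqrt d)$ tends to $1-E$ and is dominated by $C(1+E)$. So $d\,\delta_R^2\to1$. Apply Theorem \ref{thm:means}(ii) with $w=(\log\log d)^2/\sqrt d$, for which $\sqrt d\,\eps_w\le Ce^{-c(\log\log d)^2}$.

For $K_2$ and $K_5$ we have $\omega=O(w^2)$, and $H/d$ equals $3/5$ and $30/67$, respectively. For $K_{\rm ar}$ we have $H\sim2d/\log d$ and $\tr K^{-2}=O(1)$, so $\omega=O((\log\log d)^4/\log d)$. In each case the error is $o(\sqrt H\delta_R)$, and $\Gamma\sim H/d$.

(iii) The variables $R_i/\sqrt d$ converge to two different laws, so $\delta_R^2\ge cd$. Also $A=d$ and $\tr K^2/\tr K\le3d$. The claim follows from Theorem \ref{thm:means}(i).
\end{proof}

\end{document}
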